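\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\def\eps{\varepsilon}
\def\xR{\mathbf{R}}
\def\xZ{\mathbf{Z}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}
\newcommand{\jp}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title[Local averages of eigenfunctions]{Local averages of Laplace eigenfunctions on surfaces and stabilization of waves by measurable dampings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact surface, consider the density $|\psi|^2$ of an eigenfunction or quasimode of frequency $\lambda$, and its average on discs of radius $\lambda^{-\sigma}$, where $1/2<\sigma\le 1$. We show that each of them is absolutely continuous with respect to the other, uniformly in $\lambda$. The threshold $1/2$ cannot be lowered. It follows that, for any bounded measurable damping, the geometric characterization of uniform stabilization conjectured by Burq and G\'erard holds for a generic metric on the surface.
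\end{abstract}

\maketitle

\section{Notations and main results}

Throughout, $(M,g)$ is a smooth connected compact Riemannian surface without boundary, with Laplacian $\Delta_g$ and distance $d$. We write $F_r(p)$ for the mean value of a function $F$ on the disc $B(p,r)$. For $F,G\ge0$, $0<s\le r$ and $d(p,p')\le r$ one has
\begin{equation}\label{means}
\int_M F_r\,G\le C\int_M F\,G_r,\qquad F_r(p)\le CF_{2r}(p'),\qquad F_r\le C(F_s)_{2r}.
\end{equation}
For $\psi\in H^2(M)$ and $0<h\le1$ we put
$$\|\psi\|_h=\|\psi\|_{L^2(M)}+h^{-1}\|(h^2\Delta_g+1)\psi\|_{L^2(M)}.$$

We study how much, and how little, of the mass of a quasimode a given subset of $M$ can carry. Upper bounds follow from the $L^p$ estimates of Sogge~\cite{So} and from the restriction estimates of Burq--G\'erard--Tzvetkov~\cite{BGT}. Burq--Zuily~\cite{BZ} showed that the $L^2$ norm of $\psi$ on the $\alpha h^{1/2}$-neighborhood of a curve is at most $C\alpha^{1/2}\|\psi\|_h$, which points to $h^{1/2}$ as the critical length. For sets with no geometric structure, the available two-sided theory is of Logvinenko--Sereda type and operates at the wavelength $h$ (see Ortega-Cerd\`a--Pridhnani~\cite{OP}). Exact eigenfunctions of the flat torus are an exception, by the works of Zygmund~\cite{Zy} and Nazarov~\cite{Na}. Our first theorem covers arbitrary measurable sets on any surface, almost up to the critical length, with constants independent of the frequency.

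\begin{thm}\label{main}
Let $\sigma>\frac12$ and $\eps>0$. One can find $C,h_0>0$ such that, for $0<h\le h_0$, $h\le r\le h^\sigma$, any measurable $b:M\to[0,1]$ and any $\psi\in H^2(M)$,
\begin{align}
\int_M b_r|\psi|^2&\le C\int_M b|\psi|^2+\eps\|\psi\|_h^2,\label{low}\\
\int_M b|\psi|^2&\le C\int_M b_r|\psi|^2+\eps\|\psi\|_h^2.\label{up}
\end{align}
\end{thm}

The function $b$ may depend on $h$ and on $\psi$. Taking $b=1_E$ gives the following.

\begin{coro}\label{LS}
Let $\frac12<\sigma\le1$, $r=h^\sigma$, and let $E\subset M$ be measurable.

$(i)$ For each $\delta>0$ there are $C,h_0>0$ such that, if $h\le h_0$ and $E$ fills a proportion at least $\delta$ of every disc of radius $r$, then
$$\|\psi\|_{L^2(M)}\le C\big(\|\psi\|_{L^2(E)}+h^{-1}\|(h^2\Delta_g+1)\psi\|_{L^2(M)}\big).$$

$(ii)$ For each $\eps>0$ there are $\delta,h_0>0$ such that, if $h\le h_0$ and $E$ fills a proportion at most $\delta$ of every disc of radius $r$, then $\|\psi\|_{L^2(E)}\le\eps\|\psi\|_h$.
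\end{coro}

Our main application concerns the damped wave equation
\begin{equation}\label{damped}
(\partial_t^2-\Delta_g+b\,\partial_t)u=0,\qquad (u,\partial_tu)|_{t=0}\in H^1(M)\times L^2(M),
\end{equation}
with $0\le b\in L^\infty(M)$. One says that \emph{uniform stabilization} holds if the energy $\int_M|\nabla_gu|^2+|\partial_tu|^2$ of every solution is at most $Ce^{-ct}$ times its initial value. For continuous $b$ this is equivalent to the geometric control condition (Rauch--Taylor~\cite{RT}, Bardos--Lebeau--Rauch~\cite{BLR}). For measurable $b$, the classical argument requires every geodesic to enter an open set where $b$ is bounded from below. Burq and G\'erard~\cite{BG} introduced the \emph{generalized geometric control condition}
\begin{equation}\tag{GGCC}
\exists\,T>0:\qquad\liminf_{s\to0}\ \inf_\gamma\ \frac1{|\Gamma_s(\gamma)|}\int_{\Gamma_s(\gamma)}b>0,
\end{equation}
where $\gamma$ runs over geodesic segments of length $T$ and $\Gamma_s(\gamma)$ is the $s$-neighborhood of $\gamma$. They proved that uniform stabilization always implies (GGCC), and conjectured the converse. They established it on the two-dimensional torus when $b$ is a combination of indicator functions of polygons (see Rouveyrol~\cite{Ro} for polyhedra in higher dimension). Jaye--Sethi~\cite{JS} have recently obtained it on that torus under a Sobolev regularity assumption on $b$. In Euclidean space, Green--Jaye--Mitkovski~\cite{GJM} treat arbitrary sets, but only after thickening them.

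We assume no regularity of $b$. We need instead that the geometric condition survive small changes of the metric. Let us say that a metric $g'$ satisfies $G(T,c)$ if
$$\int_0^Tb_s(\gamma(t))\,dt\ge c\quad\text{for all }0<s\le c\text{ and all unit speed geodesics $\gamma$ of $g'$}.$$
Here the means $b_s$ are computed with a fixed reference metric, whose choice only affects $c$. We check in Section~\ref{s.gen} that (GGCC) is equivalent to $G(T,c)$ for some $T,c>0$.

\begin{thm}\label{stable}
Let $0\le b\in L^\infty(M)$. Assume that for some $T,c>0$ and $k\in\mathbf N$, the metric $e^{2\varphi}g$ satisfies $G(T,c)$ for every smooth $\varphi$ with $\|\varphi\|_{C^k}\le c$. Then uniform stabilization holds for \eqref{damped}.
\end{thm}

This yields the conjecture for generic metrics.

\begin{thm}\label{generic}
Let $0\le b\in L^\infty(M)$. There is a dense $G_\delta$ subset of the space of smooth metrics on $M$, with its $C^\infty$ topology, on which uniform stabilization is equivalent to {\rm(GGCC)}. The same is true within each conformal class.
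\end{thm}

\begin{rema}
The hypothesis of Theorem~\ref{stable} does not provide a regular minorant of $b$. Take $\eps_j=2^{-j}\eps_0$ and $\ell_j=e^{-1/\eps_j}$. Let $U_j$ be the $\eps_j\ell_j$-neighborhood of a maximal $\ell_j$-separated set, and let $b$ be the indicator function of $M\setminus\bigcup U_j$. Along geodesics of metrics close to $g$ one has $\int_0^1(1_{U_j})_s(\gamma(t))dt\le C\eps_j$, so the theorem applies if $\eps_0$ is small. But if $0\le b'\le b$ and $b'\in W^{\alpha,1}$ with $0<\alpha<1$, then $\eps_j^2\|b'\|_{L^1}\le C\int_{U_j}b'_{2\ell_j}\le C\ell_j^\alpha$, whence $b'=0$.
\end{rema}

Both parts of Theorem~\ref{main} are false for $\sigma<\frac12$. On the round sphere, the normalized eigenfunctions $c_j(x_1+ix_2)^j$, for which $h\sim1/j$, have mass $o(1)$ outside the $h^{\sigma'}$-neighborhood of the equator if $\sigma<\sigma'<\frac12$. This neighborhood fills a proportion $o(1)$ of each disc of radius $h^\sigma$.

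We do not know whether Theorem~\ref{main} holds for $\sigma=\frac12$, and we do not prove the Burq--G\'erard conjecture for every metric. The generic set in Theorem~\ref{generic} depends on $b$, and our method is limited to dimension two.

The proof starts from the fact that the restriction of a wave to a ray has one-sided spectrum. By Jensen's inequality, used as in the uniqueness theorem for Hardy spaces (see~\cite{HJ}), smallness on a measurable set then passes from the wave to each of its angular pieces, however narrow. We apply this to a bounded number of pieces chosen according to their mass, a device familiar from Christ--Kiselev~\cite{CK}. The remaining interferences are controlled by the orthogonality argument of Zygmund, Fefferman and C\'ordoba~\cite{Zy,Fe,Co}, after a pruning in the spirit of Guth--Maldague--Wang~\cite{GMW}. The pruning is justified by an entropy bound with no loss, which we prove by induction on scales. The choice of a scale in this induction resembles the entropy decrement argument of Tao~\cite{Ta}.

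In Section~2 we deduce the stabilization theorems from Theorem~\ref{main}. In Section~3 we reduce Theorem~\ref{main} to a one-dimensional dispersive equation, and then to the entropy bound, which is proved last. The appendix contains five technical lemmas.

\section{From comparison estimates to stabilization}

\subsection{\emph{A priori} estimates}\label{s.apriori}
Fix $\frac12<\sigma\le\frac34$. We consider a sequence $h\to0$ and, dropping the index, functions $\psi$ and radii $r$ such that
$$\|\psi\|_h\le C,\qquad r\le h^\sigma,\qquad R:=r/h\to\infty.$$
Set $e=(h^2\Delta_g+1)\psi$. By elliptic regularity, $h\nabla\psi$ and $h^2\nabla^2\psi$ are bounded in $L^2$.

Let $\pi:\cF\to M$ be the bundle of orthonormal frames, seen as isometries $\rho:\xR^2\to T_pM$. We normalize its natural measure $d\rho$ so that the fibers $\cF_p$ have mass one, and we regard functions on $M$ or $SM$ as functions on $\cF$. The measure is invariant under the flows $\Phi_t$ and $\Phi^\perp_x$ of parallel transport along the geodesics with velocities $\rho(1,0)$ and $\rho(0,1)$. An \emph{amplitude} is a function $A\in C_0^\infty(\{|z|<1\})$. We set
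$$V_AF(\rho)=R^{1/2}\int_{\xR^2}F(\exp_p(r\rho z))\,e^{iRz_1}A(z)\,dz,\qquad p=\pi(\rho).$$

\begin{lemm}\label{bessel}
$(i)$ For $F\in L^2(M)$ one has $\int_{\cF_p}\sup_{\|A\|_{C^3}\le1}|V_AF|^2\le C(|F|^2)_r(p)$.

$(ii)$ Let $\beta:M\to[0,1]$ depend on $h$. If $\int_\cF\beta|V_A\psi|^2\to0$ for every amplitude $A$, then $\int_M\beta\,(|\psi|^2)_{r/2}\to0$.
\end{lemm}

\begin{proof}
$(i)$ Let $G(Z)=F(\exp_p(rZ))1_{|Z|\le1}$ on $T_pM$. Since $|\widehat A(\xi)|\le C\jp\xi^{-3}$, the Cauchy--Schwarz inequality bounds $|V_AF(\rho)|^2$ by $CR\,(|\widehat G|^2*\jp\cdot^{-3})(-R\rho(1,0))$. It remains to note that $R\int_{\mathbf S^1}\jp{R\vartheta-\xi}^{-3}d\vartheta\le C$.

$(ii)$ Let $\phi$ be a radial amplitude equal to $1$ for $|z|\le\frac12$, and let $G_p(Z)=\phi(Z)\psi(\exp_p(rZ))$. In normal coordinates the metric is Euclidean to second order. Hence the norm of $(\Delta+R^2)G_p$ in $L^2(dp\,dZ)$ is $O(R^2\|e\|+r^2R^2+R)=O(R)$. The region $||\xi|-R|>S$ therefore contributes $O(S^{-2})$ to $\iint|\widehat G_p|^2$. Using polar coordinates elsewhere, we get, with $A_s=e^{isz_1}\phi$,
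$$\int_M\beta\,(|\psi|^2)_{r/2}\le C\int_{-S}^S\int_\cF\beta|V_{A_s}\psi|^2\,d\rho\,ds+CS^{-2}.$$
The integral on the right tends to $0$ by $(i)$ and dominated convergence, and $S$ is arbitrary.
\end{proof}

Let $\kappa_\rho(t,x)=\pi(\Phi_x^\perp\Phi_t\rho)$ be the Fermi coordinates along the geodesic defined by $\rho$. For a fixed amplitude $A$, put
\begin{equation}\label{defv}
v(\rho,t,x)=R^{1/2}\int\psi\big(\kappa_\rho((t,x)+rz)\big)e^{iRz_1}A(z)\,dz.
\end{equation}
The functions $R(h\partial_t+i)v$ and $r\partial_xv$ are given by the same formula, with the amplitudes $-\partial_1A$ and $-\partial_2A$.

\begin{lemm}\label{fermi}
The following hold in $L^2(\cF)$, uniformly for $t\in\xR$ and $|x|\le h^{1/2}$:
\begin{align}
&v=V_A\psi(\Phi_x^\perp\Phi_t\rho)+O\big(R(|x|+r)^2\big),\label{v1}\\
&(h^2\partial_t^2+h^2\partial_x^2+1)v=O\big(\|e\|_{L^2}+(|x|+r)^2\big).\label{v2}
\end{align}
In particular $(R(h\partial_t+i))^j(r\partial_x)^lv=O(1)$ for all $j,l$.
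\end{lemm}

\begin{proof}
In Fermi coordinates $g=J^2dt^2+dx^2$, where $J-1$ is $x^2$ times a function with bounded derivatives. So the Christoffel symbols are $O(|x|)$. Let $\rho'=\Phi^\perp_x\Phi_t\rho$. The map
$$\zeta\longmapsto(\rho')^{-1}\exp_{\pi(\rho')}^{-1}\kappa_\rho((t,x)+\zeta)-\zeta$$
vanishes at $0$. Its first derivatives are $O((|x|+|\zeta|)^2)$, its second derivatives are $O(|x|+|\zeta|)$, and the others are bounded. A change of variables thus turns an integral of the form \eqref{defv}, with any $F\in L^2$ in place of $\psi$, into $V_{A'}F(\rho')$, where
$$\|A'-A\|_{C^3}\le CR(|x|+r)^2\|A\|_{C^4},\qquad R(|x|+r)^2\le Cr.$$
Here $A$ may depend on $(\rho,t,x)$, provided its support stays in a fixed compact subset of the disc. Lemma~\ref{bessel}$(i)$ and the invariance of $d\rho$ give \eqref{v1}. They also show that such an integral is $O(\|F\|_{L^2}\sup\|A\|_{C^4})$ in $L^2(\cF)$.

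Next, $\Delta_g-\partial_t^2-\partial_x^2=x^2(a_1\partial_t^2+a_2\partial_t)+xa_3\partial_x$ with smooth $a_j$. After integration by parts, the left side of \eqref{v2} is the sum of two integrals of the above type. The first has $F=e$ and amplitude $A$. The second has $F=\psi$ and an amplitude of size $O((|x|+r)^2)$ in $C^4$. This proves \eqref{v2}.
\end{proof}

\begin{lemm}\label{propag}
Assume $\|e\|_{L^2}=o(h)$ and let $\mu=|V_A\psi|^2$.

$(i)$ $\|\mu\circ\Phi_t-\mu\|_{L^1(\cF)}\le C|t|h/r^2+o(1)$, uniformly in $t$.

$(ii)$ If $B:\cF\to[0,1]$ has Lipschitz constant $o(R)$, then $\int(B\circ\Phi_t-B)\mu\to0$, uniformly for bounded $t$.
\end{lemm}

\begin{proof}
Since $h^2\partial_t^2+1=(h\partial_t+i)^2-2i(h\partial_t+i)$, Lemma~\ref{fermi} gives $(h\partial_t+i)v=O(R^{-2})$ at $x=0$. So $\partial_t(e^{it/h}v)=O(h/r^2)$ there, and $(i)$ follows from \eqref{v1}.

For $(ii)$ let $j_0=-\operatorname{Im}(\bar vh\partial_tv)$ and $j_1=-\operatorname{Im}(\bar vh\partial_xv)$. For $0\le x\le r$, Lemma~\ref{fermi} gives, in $L^1(\cF)$,
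$$\partial_tj_0+\partial_xj_1=o(1),\qquad j_0=\mu(\Phi_x^\perp\Phi_t\rho)+o(1),\qquad j_1=R^{-1}\mu'(\Phi_x^\perp\Phi_t\rho)+O(r^2),$$
where $\mu'=\operatorname{Im}(\overline{V_A\psi}\,V_{\partial_2A}\psi)$ is bounded in $L^1$. Multiply the first relation by $B(\rho)/r$ and integrate on $\cF\times[0,t]\times[0,r]$. The boundary terms coming from $j_1$ equal
$$\frac1{Rr}\int_0^t\!\int_\cF\big(B(\Phi_{-s}\Phi^\perp_{-r}\rho)-B(\Phi_{-s}\rho)\big)\mu'\,d\rho\,ds+O(r)=o(1).$$
As $rR\to0$, those coming from $j_0$ equal $\int(B\circ\Phi_{-t}-B)\mu+o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{stable} assuming Theorem \ref{main}}
It is classical (see~\cite[Section 2 and the appendix]{BG}) that, when $b\not\equiv0$, uniform stabilization follows from the estimate
\begin{equation}\label{obs}
\|\psi\|_{L^2}\le C\big(\|b^{1/2}\psi\|_{L^2}+h^{-1}\|(h^2\Delta_g+1)\psi\|_{L^2}\big),\qquad 0<h\le h_0,\quad \psi\in H^2(M).
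\end{equation}
To prove \eqref{obs} we may assume that $b\le1$ and take $g$ as the reference metric. If it fails, there is a sequence $h\to0$ with
$$\|\psi\|_{L^2}=1,\qquad\|e\|_{L^2}=o(h),\qquad\int b|\psi|^2\to0.$$
Let $m\ge1$ be the exponent given by Lemma~\ref{broken}, and set
$$\sigma=\frac12+\frac1{16m},\qquad r=h^\sigma,\qquad \ell=h^{1/(4m)}.$$
Theorem~\ref{main}, with a slightly smaller exponent, gives $\int b_{2r}|\psi|^2\to0$. Fix an amplitude $A$ and let $\mu=|V_A\psi|^2$. By Lemma~\ref{bessel}$(i)$ and \eqref{means}, we have $\int b_r\mu\to0$.

Let $B$ be the function \eqref{defB} associated with $a=b_r$. It is at most $\ell^{-1}\int_0^\ell b_r\circ\Phi_s\,ds$. Since $\ell h/r^2\to0$, Lemma~\ref{propag}$(i)$ shows that $\int B\mu\to0$. The Lipschitz constant of $B$ is $O(\ell^{-m})=O(h^{-1/4})=o(R)$. So Lemmas~\ref{broken} and~\ref{propag}$(ii)$ give
$$c'\int\mu\le\int_0^{T+2}\!\!\int(B\circ\Phi_t)\,\mu\,d\rho\,dt=(T+2)\int B\mu+o(1)\longrightarrow0.$$
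This holds for every $A$. Lemma~\ref{bessel}$(ii)$ then gives $\|\psi\|_{L^2}\to0$, a contradiction.

\subsection{Proof of Theorem \ref{generic} assuming Theorem \ref{stable}}\label{s.gen}
Let $\gamma$ be a geodesic of length $T$ and let $s$ be small. Then $|\Gamma_s(\gamma)|$ is comparable to $s$. A point of $\Gamma_s(\gamma)$ belongs to $B(\gamma(t),2s)$ for a set of times of measure at least $s$, and to $B(\gamma(t),s)$ for a set of times of measure at most $Cs$. Hence
$$C^{-1}\int_0^Tb_s(\gamma(t))\,dt\le\frac1{|\Gamma_s(\gamma)|}\int_{\Gamma_s(\gamma)}b\le C\int_0^Tb_{2s}(\gamma(t))\,dt.$$
Fix a reference metric, and let $\mathcal G_j$ be the set of metrics satisfying $G(j,1/j)$. We have just seen that $\bigcup_j\mathcal G_j$ is the set of metrics satisfying (GGCC). The functions $b_s$ are continuous, so each $\mathcal G_j$ is closed and its boundary is nowhere dense. By Baire's theorem, the complement of $\bigcup_j\partial\mathcal G_j$ is a dense $G_\delta$.

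A metric of this set which satisfies (GGCC) is interior to some $\mathcal G_j$, so Theorem~\ref{stable} applies to it. Conversely, uniform stabilization implies (GGCC) by~\cite{BG}. The argument is the same inside a conformal class.

\section{Comparison estimates (Proof of Theorem \ref{main})}

Let $\cQ$ be the set of real functions $q\in C^2(\xR)$ with $1\le q''\le2$. By a \emph{solution} we mean a function $u(t)=e^{itq(D)}f$ with $f\in L^2(\xR)$, where $D=-i\partial_x$. Its \emph{spectrum} is the support of $\widehat f$. We use the probability densities
$$\omega_a(x)=\frac2{\pi a}\jp{x/a}^{-4},\qquad P_a(x)=\frac1{\pi a}\jp{x/a}^{-2},$$
and convolutions with them act in $x$ only. For $F\ge0$,
\begin{equation}\label{slow}
(F*P_a)(x+y)\le2\jp{y/a}^2(F*P_a)(x).
\end{equation}
We shall derive Theorem~\ref{main} from the following statement.

\begin{prop}\label{flat}
For each $\eps>0$ there are $C,N_0$ with the following property. Let $q\in\cQ$, let $u=e^{itq(D)}f$ have spectrum in $[-1,1]$, let $N\ge N_0$ and $T\ge N^{20}$, and let $b:[0,T]\times\xR\to[0,1]$ be measurable. Then each of the two integrals
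$$\iint b\,|u|^2,\qquad\iint b\,(|u|^2*\omega_N)$$
is at most $C$ times the other, plus $\eps T\|f\|_{L^2}^2$.
\end{prop}

\begin{coro}\label{approx}
For each $\eps>0$ there are $C,N_0$ with the following property. Let $q\in\cQ$ satisfy $q'(0)=0$, let $w\in L^2(\xR^2_{t,x})$ have Fourier support in $\{|\xi|\le1\}$, let $N\ge N_0$ and $|s|\le N$, and let $b:\xR^2\to[0,1]$ be measurable. Then each of
$$\iint b\,|w|^2,\qquad\iint b\,\big(|w(t+s,\cdot)|^2*\omega_N\big)$$
is at most $C$ times the other, plus $\eps\|w\|_{L^2}^2+CN^{40}\|(D_t-q(D))w\|_{L^2}^2$.
\end{coro}

\begin{proof}
Cut the time axis into intervals $I$ of length $T=N^{20}$. Let $u$ be the solution equal to $w$ at the center of $I$. By Duhamel's formula, $\|w-u\|\le3T\|(D_t-q(D))w\|$ in $L^2(3I\times\xR)$. By Lemma~\ref{mult}, the functions $|u(t+s)|^2*\omega_N$ and $|u(t)|^2*\omega_N$ are pointwise comparable. Apply Proposition~\ref{flat} on each $I$ and sum.
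\end{proof}

\subsection{Proof of Theorem \ref{main} assuming Proposition \ref{flat}}
We may assume $\sigma\le\frac34$, and we put $c_0=(\sigma-\frac12)/40$. Consider a sequence $h\to0$, with Borel functions $0\le b\le1$ and with $\|\psi\|_h=1$. We call a sequence of radii $r$ \emph{null} for $b$ if
$$\int_Mb_{Kr}|\psi|^2\to0\qquad\text{for every fixed }K\ge1.$$
The first lemma links this notion to $\int b|\psi|^2$, and the second allows us to change the radius.

\begin{lemm}\label{wavelength}
$(i)$ If $\int b|\psi|^2\to0$, then $h$ is null.

$(ii)$ If $h^{1-c_0}$ is null, then $\int b|\psi|^2\to0$.
\end{lemm}

\begin{proof}
$(i)$ Fix $K$ and $\eps$. We claim that for some $C$ and all small $h$, at every point of $M$,
$$b_{Kh}\,(|\psi|^2)_{Kh}\le C(b|\psi|^2)_{Kh}+\eps(|\psi|^2)_{2Kh}+C(|e|^2)_{2Kh}.$$
Otherwise, take a sequence of counterexamples with $C\to\infty$ and $h\to0$. Dilate normal coordinates by $1/h$ and normalize so that $(|\psi|^2)_{2Kh}=1$ at the center. By elliptic regularity, a subsequence of the rescaled $\psi$ converges uniformly on $\{|z|\le K\}$ to a solution of $(\Delta+1)\psi_\infty=0$. We may assume that the rescaled $b$ converge weakly to some $b_\infty$. On this disc $b_\infty|\psi_\infty|^2=0$, although neither factor vanishes identically. This is impossible because $\psi_\infty$ is analytic. Integrating the claim over $M$ and using \eqref{means} gives $(i)$.

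$(ii)$ Let $N=h^{-c_0}$ and $Y=h^{-1/4}$, and let $\zeta$ be a radial amplitude with $\|\zeta\|_{L^2}=1$. Set
$$\Psi(\rho,z)=\zeta(z/Y)\psi(\exp_p(h\rho z)),\qquad\tilde b(\rho,z)=b(\exp_p(h\rho z)).$$
All integrals and norms are now taken on $\cF\times\xR^2$. We have $\int\tilde b|\Psi|^2=Y^2\int_Mb|\psi|^2$ and $\|(\Delta+1)\Psi\|\le C$.

Choose $\chi\in C_0^\infty$ supported near $(-1,0)$, finitely many rotates of which add up to $1$ near the unit circle. Since $d\rho$ is invariant under rotations of the frame,
$$\int\tilde b|\Psi|^2\le C\int\tilde b|w|^2+C,\qquad w=e^{iz_1}\chi(D_z)\Psi.$$
Take $q\in\cQ$ equal to $1-\sqrt{1-\xi^2}$ for $|\xi|\le\frac12$. Then $\|(D_{z_1}-q(D_{z_2}))w\|\le C$. Apply Corollary~\ref{approx}, average over $|s|\le N$, and use $|w|^2\le C|\Psi|^2*|\check\chi|$. Cutting the kernels at distance $KN$, we obtain for each $K\ge1$
$$\int_Mb|\psi|^2\le C_{\eps,K}\int_Mb_{2KNh}|\psi|^2+C_\eps K^{-1}+C\eps+C_\eps N^{40}Y^{-2}.$$
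Let $h\to0$, then $K\to\infty$, then $\eps\to0$.
\end{proof}

\begin{lemm}\label{step}
Let $r\le h^\sigma$, $r/h\to\infty$ and $1\le N\le h^{-c_0}$. Then $r$ is null if and only if $Nr$ is null.
\end{lemm}

\begin{proof}
We use the notation of Section~\ref{s.apriori}. By Lemma~\ref{bessel} and \eqref{means}, $Nr$ is null if and only if, for every amplitude $A$,
\begin{equation}\label{nullV}
\int_\cF b_{KNr}|V_A\psi|^2\to0\qquad\text{for every }K\ge1.
\end{equation}
We shall show that \eqref{nullV} is equivalent to $\int_\cF b|V_A\psi|^2\to0$. As this last condition does not involve $N$, the lemma will follow.

Put $\Lambda=\min(R,h^{-c_0})^{1/2}\to\infty$, $r_1=r/\Lambda$, $\theta=h/r_1\to0$ and $Y=h^{1/2-\sigma}$. With $v$ as in \eqref{defv} and $\zeta$ as above, define
$$w(\rho,S,X)=\zeta\big((S,X)/Y\big)\,e^{it/h}v(\rho,t,x),\qquad t=r_1S/\theta,\quad x=r_1X.$$
On the support of $w$ we have $|x|\le h^{1/2}$. In these variables
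$$e^{it/h}(h^2\partial_t^2+h^2\partial_x^2+1)e^{-it/h}=\theta^2\mathcal L,\qquad\mathcal L=\theta^2\partial_S^2-2i\partial_S+\partial_X^2.$$
Since $h/\theta^2\le Y^{-2}$, Lemma~\ref{fermi} gives, in $L^2(\cF\times\xR^2)$,
$$\|w\|\le CY,\qquad\|\partial_Xw\|+\|\theta^2\partial_Sw\|=o(Y),\qquad\|\mathcal Lw\|\le C.$$
Let $w_1$ be the Fourier projection of $w$ on $\{|\xi|\le1,\ |\theta^2\tau|\le\frac12\}$. Then $\|w-w_1\|=o(Y)$. Choose $q\in\cQ$ equal to $\theta^{-2}(1-\sqrt{1-\theta^2\xi^2})$ on $[-1,1]$. On the Fourier support of $w_1$, the symbol of $\mathcal L$ is $(\tau-q)(2-\theta^2\tau-\theta^2q)$, and the second factor is at least $1$. Hence $\|(D_S-q(D_X))w_1\|\le C$.

Fix $K\ge1$ and put $r'=KNr$ and $N_1=r'/r_1$. Then $N_1\to\infty$ and $N_1^{20}=o(Y)$. For each $\rho$, apply Corollary~\ref{approx} to $w_1$, with the parameter $N_1$ and the weight $b(\kappa_\rho(t,x))$. Average over $|s|\le\theta N_1$, integrate in $\rho$, and replace $w_1$ by $w$. We find that
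$$Y^{-2}\int b(\kappa_\rho(t,x))|w|^2\to0\quad\Longleftrightarrow\quad Y^{-2}\int b^*|w|^2\to0,$$
where
$$b^*(\rho,t,x)=\frac1{2r'}\int_{-r'}^{r'}\!\int_\xR b\big(\kappa_\rho(t+t',x+x')\big)\,\omega_{r'}(x')\,dx'dt'.$$
At the point $p=\kappa_\rho(t,x)$, for each $H\ge1$ and small $h$,
$$C^{-1}b_{r'/2}(p)\le b^*\le C_H\,b_{4Hr'}(p)+C/H.$$
Finally, for any $\beta:M\to[0,1]$, formula \eqref{v1} and the invariance of $d\rho$ give
$$Y^{-2}\int\beta(\kappa_\rho(t,x))|w|^2=\int_\cF\beta|V_A\psi|^2+o(1).$$
These facts together prove the equivalence.
\end{proof}

Suppose now that $\int b|\psi|^2\to0$. We claim that every sequence $h\le r\le h^\sigma$ is null. Passing to subsequences, we may assume that $r/h$ is bounded or tends to infinity. The first case is covered by Lemma~\ref{wavelength}$(i)$. In the second, that lemma and a diagonal argument give $K_h\to\infty$ with $K_h^4\int b_{K_h^2h}|\psi|^2\to0$. Hence $\min(K_hh,r)$ is null, and we reach $r$ by applying Lemma~\ref{step} $\lceil1/c_0\rceil$ times.

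If \eqref{low} failed for some $\eps$, there would be a sequence with $\int b|\psi|^2\to0$ and $\int b_r|\psi|^2\ge\eps$. This contradicts the claim.

If \eqref{up} failed, there would be a sequence with $\int b_r|\psi|^2\to0$ and $\int b|\psi|^2\ge\eps$. By the claim, $h^\sigma$ is null for $b_r$, and therefore for $b$ by \eqref{means}. Lemma~\ref{step} shows that $h^{1-c_0}$ is null for $b$, and Lemma~\ref{wavelength}$(ii)$ gives a contradiction. This proves Theorem~\ref{main}.

\subsection{An entropy bound}
When $a$ is a power of $2$, let $E_a$ be the operator of averaging on dyadic intervals of length $a$, and let $E_0$ be the identity. For $0\le F\in L^1(\xR)$ and $a\le a'$, set
$$H_a^{a'}(F)=\int F\log\frac{E_aF}{E_{a'}F}\,dx.$$
This quantity is nonnegative, and $H_a^{a''}=H_a^{a'}+H_{a'}^{a''}$. Since $y\log(1/y)\le1$,
\begin{equation}\label{logplus}
\int F\log^+\frac{E_aF}{E_{a'}F}\le H_a^{a'}(F)+\int F.
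\end{equation}
Proposition~\ref{flat} rests on the next result.

\begin{prop}\label{entropy}
There is an absolute constant $C$ such that, if $q\in\cQ$, $u=e^{itq(D)}f$ has spectrum in an interval of length $2$, $N\ge2$ is a power of $2$ and $T\ge N^8$, then
$$\frac1T\int_0^TH_0^N(|u(t)|^2)\,dt\le C\|f\|_{L^2}^2.$$
\end{prop}

We shall also use it after rescaling. If $u$ has spectrum in an interval of length $2/N$, then $N^{1/2}u(N^2t,Nx)$ is a solution for $N^2q(\cdot/N)\in\cQ$, with spectrum in an interval of length $2$.

\subsection{Proof of Proposition \ref{flat} assuming Proposition \ref{entropy}}
We assume $\|f\|_{L^2}=1$ and, after a shear $x\mapsto x+vt$, that $q'(0)=0$. We extend $b$ by zero.

One inequality is immediate. Let $N'\in[N,2N)$ be a power of $2$. By \eqref{logplus} and Proposition~\ref{entropy}, the integral of $|u|^2$ over $\{|u|^2>\lambda E_{N'}|u|^2,\ 0\le t\le T\}$ is at most $CT/\log\lambda$. Moreover $E_{N'}|u|^2\le C|u|^2*\omega_N$.

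For the other one it suffices to prove that, for each $\eps>0$,
\begin{equation}\label{goal}
\iint b\,\big(|u|^2*N^{-1}1_{[-N,N]}\big)\le C_\eps\iint b|u|^2+\eps T
\end{equation}
when $N$ is a large enough power of $2$ and $T\ge N^{18}$. Indeed, $\omega_N$ has mass $O(K^{-3})$ outside $[-KN,KN]$, and we can apply \eqref{goal} with a power of $2$ comparable to $KN$.

We use parameters $\eta,\lambda,\delta$, to be fixed in this order, and $N$ is large in terms of them. Constants without subscripts are absolute. Put $L=N^3$.

\subsubsection{Decomposition and pruning}
Let $\beta\in C_0^\infty((2\eta,1-2\eta))$ satisfy $0\le\beta\le1$ and $\beta=1$ on $[3\eta,1-3\eta]$. For $\alpha\in[0,1]$ and $|j|\le N+2$, put $f_j=\beta(ND-j-\alpha)f$ and $u_j=e^{itq(D)}f_j$. Plancherel's theorem, applied in $x$ and then in the variable $j+\alpha$, gives
\begin{equation}\label{shift}
\int_0^1\Big\|f-\sum_jf_j\Big\|_{L^2}^2d\alpha\le6\eta,\qquad\int_0^1\sum_j|u_j|^2d\alpha=2\pi\int|\check\beta(z)|^2|u(t,x-Nz)|^2dz.
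\end{equation}
For small $\eta$, $|\check\beta|$ is bounded from below on $[-1,1]$ by an absolute constant.

Fix $\alpha$. We call $[j+\alpha,j+\alpha+1]/N$ the \emph{cell} $j$, and $[j+\alpha+\eta,j+\alpha+1-\eta]/N$ its \emph{core}. Fix $t_0\in[0,T]$ and take it for the moment as the origin of time. Lemma~\ref{prune}, with $a=N^2$ and $a'=L$, provides $\tilde f_j$ with spectrum in the core of the cell $j$, such that $\tilde u_j=e^{itq(D)}\tilde f_j$ satisfies
\begin{equation}\label{dens}
(|\tilde u_j(t)|^2*\omega_{N^2})(x)\le C\lambda\jp{(t,x-y)/L}^6\,\nu_j(y),\qquad\nu_j=|f_j|^2*P_L,
\end{equation}
for all $t,x,y$. Here we used \eqref{slow}. By \eqref{logplus} and the rescaled Proposition~\ref{entropy}, which applies because $T/N^2\ge(N^2)^8$,
\begin{equation}\label{pruned}
\frac1T\int_0^T\sum_j\|f_j-\tilde f_j\|_{L^2}^2\,dt_0\le\frac C{\log\lambda}.
\end{equation}

Now fix $y\in\xR$ and write $\nu_j=\nu_j(y)$ and $\nu=\sum\nu_j$. For $F$ with spectrum in $[-2,2]$, define
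$$|F|_y^2=(|F|^2*\omega_L)(y),\qquad\cE(F)=\frac1L\int_{-L}^L\!\int b\,|e^{itq(D)}F|^2\,\omega_L(x-y)\,dx\,dt.$$
Lemma~\ref{mult} gives $\cE(F)\le C|F|_y^2$, and clearly $|f_j|_y^2\le C\nu_j$.

\subsubsection{Passing to an interval of frequencies}
Let $I\subset[-10,10]$ be an interval of length at least $1/N$, and let $\eta'>0$. We claim that there is a function $0\le\chi_I\le1$, equal to $1$ on $I$ and to $0$ at distance $\ge\eta'|I|$ from $I$, such that $|\chi_I^{(i)}|\le C_{\eta'}N^i$ for $i\le2$ and
\begin{equation}\label{transfer}
\cE(\chi_I(D)F)\le C_{\eta',\eps'}\,\cE(F)+\eps'|F|_y^2\qquad\text{for all }\eps'>0.
\end{equation}

Choose $\xi_0\in I$ so that $q_0(\xi)=q(\xi)-q(\xi_0)-q'(\xi_0)(\xi-\xi_0)$ takes the same value $1/s$ at both ends of $I$. Then $q_0\ge0$ and $s\le8N^2\le L$. Take $\phi\in C_0^\infty((-1,1+\eta'))$ with $0\le\phi\le1$ and $\phi=1$ on $[0,1]$. By convexity, $\chi_I=\phi(sq_0)$ has the required support, and the bounds on its derivatives follow from $|q_0'|\le Cq_0^{1/2}$.

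Let $U=e^{itq(D)}F$, and cover $[-L,L]$ by at most $3L/s$ adjacent intervals $[t_1,t_1+s]$ with $|t_1|\le L$. For each $x_1$, the function
$$t\longmapsto e^{-it(q(\xi_0)-\xi_0q'(\xi_0))}\,U\big(t,x_1-q'(\xi_0)(t-t_1)\big)$$
has frequencies $q_0(\xi)\ge0$. Applying $\phi(sD_t)$ to it amounts to replacing $F$ by $\chi_I(D)F$. We use Lemma~\ref{hardy} on $[t_1,t_1+s]$, with $b$ replaced by $0$ for $|t|>L$. We then multiply by $\omega_L(x_1-y)$, which is comparable to $\omega_L(x-y)$ along this segment, and integrate in $x_1$. Lemma~\ref{mult} gives
$$\int\big|U\big(t,x_1-q'(\xi_0)(t-t_1)\big)\big|^2\omega_L(x_1-y)\,dx_1\le C\jp{(t-t_1)/s}^4|F|_y^2.$$
So the error term is at most $C\eps's|F|_y^2$. Summing over the intervals, and renaming $\eps'$, proves \eqref{transfer}.

Since $|\chi_I(D)F|_y\le C|F|_y$, we can iterate. Thus \eqref{transfer} also holds for any product of $k$ factors of the form $\chi_I$ or $1-\chi_I$, with a constant depending in addition on $k$.

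\subsubsection{A partition adapted to the mass}
Group the cells, from left to right, into maximal blocks of consecutive cells of weight $\sum\nu_j\le\delta\nu$. A cell of weight larger than $\delta\nu$ forms a block by itself. Two consecutive blocks weigh more than $\delta\nu$, so there are $k\le3/\delta$ blocks. Number them $B_1,\dots,B_k$ by increasing cardinality, and let $n_0=\lceil3/\delta^2\rceil$.

If $\#B_l<n_0$, let $I_l$ be the union of the cells of $B_l$. Otherwise, consider $n_0$ successive two-sided collars around $B_l$, each of thickness $\lfloor\#B_l/n_0\rfloor$ cells. One of them has weight at most $\nu/n_0$. We call its cells \emph{exceptional}, and let $I_l$ be the interval that it surrounds. The exceptional cells have total weight at most $\delta\nu$.

With $\eta'=\eta/(6n_0)$, we have $\chi_{I_l}=1_{I_l}$ on the core of every non-exceptional cell. Set
$$m_l=\chi_{I_l}\prod_{l'<l}(1-\chi_{I_{l'}}),\qquad\text{so that}\quad m_l\ge0,\quad\sum_lm_l\le1.$$
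Let $\mathcal C_l$ be the set of non-exceptional cells which lie in $I_l$ and in no earlier $I_{l'}$. If $B_l$ is a single cell, then $\mathcal C_l$ has at most one element. Otherwise, $\mathcal C_l$ only meets blocks which are at least as long as $B_l$ and lie within $\#B_l$ cells of it. There are at most three of these, and each weighs at most $\delta\nu$. Therefore
\begin{equation}\label{pairs}
\sum_l\sum_{j\ne j'\in\mathcal C_l}\nu_j\nu_{j'}\le3\delta\nu^2.
\end{equation}

\subsubsection{End of the proof}
Let $\tilde f=\sum'\tilde f_j$, where $\sum'$ runs over the non-exceptional cells. Then $m_l(D)\tilde f=\sum_{j\in\mathcal C_l}\tilde f_j$, so that
$$\sum_l|e^{itq(D)}m_l(D)\tilde f|^2={\sum_j}'|\tilde u_j|^2+W,\qquad W=\sum_l\sum_{j\ne j'\in\mathcal C_l}\tilde u_j\overline{\tilde u_{j'}}.$$
Let $i\in\xZ$. By \eqref{dens}, \eqref{pairs} and Lemma~\ref{bilinear}, the mean of $|W|$ on the square $|t|,|x-y-2iL|\le L$ is at most $C_\eta\lambda\delta^{1/2}\jp i^2\nu$. Here we used $\nu_j(y+2iL)\le C\jp i^2\nu_j$. Summing against $\jp i^{-4}$, we get
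$${\sum_j}'\cE(\tilde f_j)\le\sum_l\cE(m_l(D)\tilde f)+C_\eta\lambda\delta^{1/2}\nu.$$
The vector-valued form of Lemma~\ref{mult}, used twice, gives
$$\sum_l\cE\big(m_l(D)(f-\tilde f)\big)\le C|f-\tilde f|_y^2\le C\Big(\Big|f-\sum_jf_j\Big|_y^2+\sum_j|f_j-\tilde f_j|_y^2+\delta\nu\Big).$$
We now apply \eqref{transfer} to each $m_l(D)f$, with $\eps'=\delta/k$. This yields
$$\sum_j\cE(f_j)\le C_{\eta,\delta}\,\cE(f)+\delta|f|_y^2+C\Big|f-\sum_jf_j\Big|_y^2+C\sum_j|f_j-\tilde f_j|_y^2+C_\eta\lambda\delta^{1/2}\nu.$$
The partition no longer appears in this inequality. We integrate it over $y\in\xR$, $t_0\in[0,T]$ and $\alpha\in[0,1]$. By \eqref{shift} and \eqref{pruned}, the left side of \eqref{goal} is at most
$$C_{\eta,\delta}\iint b|u|^2+T\Big(C\eta+\frac C{\log\lambda}+C_\eta\lambda\delta^{1/2}\Big).$$
Choosing $\eta$, then $\lambda$, then $\delta$ gives \eqref{goal}.

\subsection{Proof of Proposition \ref{entropy}}
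For $N$ of the form $2^{2^k}$, let $\mathcal H(N)$ be the supremum of $T^{-1}\int_0^TH_0^N(|u(t)|^2)dt$ over all $T\ge N^4$, all $q\in\cQ$, and all solutions of norm one with spectrum in an interval of length $2$. Since $H_0^N$ increases with $N$, it is enough to show that $\mathcal H$ is bounded.

Let $\Gamma>0$ be a function which varies by a bounded factor on intervals of length $N$. Comparing $\Gamma$ with $E_N\Gamma$ and using $\log y\le y$, we get
\begin{equation}\label{variational}
\begin{aligned}
H_0^N(F)&\le\int F\log^+\frac F\Gamma+C\int(F+\Gamma)\\
&\le C\sum_{k\ge0}\int(F-8^k\Gamma)_++C\int(F+\Gamma).
\end{aligned}
\end{equation}
By Lemma~\ref{mult}, $|u|^2\le CN|u|^2*\omega_N$, so $\mathcal H(N)$ is finite. We shall prove that, for any power of two $A\ge2$ and all $N\ge2^A$ of the above form,
\begin{equation}\label{recursion}
\mathcal H(N)\le C_A+\frac CA\,\mathcal H(N^{1/2}),
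\end{equation}
where $C$ does not depend on $A$. Taking $A\ge2C$ then completes the proof.

\subsubsection{Choice of a scale}
Put $n=N^{1/A}$. Let $0\le\beta\in C_0^\infty((-1,1))$ satisfy $\sum_j\beta(\cdot-j)=1$, and let $u_j=\beta(ND-j)u$. Then $\sum\|u_j(t)\|_{L^2}^2\le1$. Rescaling each $u_j$ gives
$$\frac1T\int_0^T\sum_jH_N^{N^{3/2}}(|u_j(t)|^2)\,dt\le\mathcal H(N^{1/2}).$$
The range $[N,N^{3/2}]$ is made of $A/2$ ranges of ratio $n$. By additivity, one of them, $[a,an]$, satisfies
\begin{equation}\label{goodscale}
\frac1T\int_0^T\sum_jH_a^{an}(|u_j(t)|^2)\,dt\le\frac2A\,\mathcal H(N^{1/2}).
\end{equation}
Let $L=aN\le T$. We are going to show that, for every $t_0$,
\begin{equation}\label{window}
\frac1L\int_{t_0-L}^{t_0+L}H_0^N(|u(t)|^2)\,dt\le C_A+C\sum_jH_a^{an}(|u_j(t_0)|^2).
\end{equation}
Averaging over $t_0\in[0,T]$ and using \eqref{goodscale} then gives \eqref{recursion}.

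\subsubsection{Estimate of the interferences}
Take $t_0=0$ and $f_j=u_j(0)$. For $\lambda\ge1$, apply Lemma~\ref{prune} with $\eta=1$ and $a'=an$. We obtain solutions $u_j^\lambda$, with spectrum in $[j-2,j+2]/N$, such that
\begin{equation}\label{dens2}
|u_j^\lambda(t)|^2*\omega_a\le C\lambda\jp{t/L}^4\nu_j,\qquad\nu_j(t,x)=(|f_j|^2*P_{an})\big(x+tq'(j/N)\big).
\end{equation}
Let $u^\lambda=\sum_ju^\lambda_j$. The spectra have bounded overlap, so \eqref{logplus} gives, for every $t$,
\begin{equation}\label{sumlambda}
\sum_{k\ge0}\|u(t)-u^{2^k}(t)\|_{L^2}^2\le C+C\sum_jH_a^{an}(|f_j|^2).
\end{equation}

For $0\le i\le A$, a \emph{block of level} $i$ is a set of indices $\{j:\lfloor j/n^{A-i}\rfloor=l\}$, where $l\in\xZ$ is its label. For a block $J$, write $u_J^\lambda=\sum_{j\in J}u_j^\lambda$ and $\nu_J=\sum_{j\in J}\nu_j$. A block $J$ of level $i<A$ has $n$ children $J'$, and
$$|u_J^\lambda|^2\le9\sum_{J'}|u_{J'}^\lambda|^2+|W_J|,\qquad W_J=\sum u^\lambda_{J'}\overline{u^\lambda_{J''}},$$
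where the last sum is over the pairs of children whose labels differ by at least $5$. The spectra of such children lie in intervals at distance at least $n^{-i-1}$. Only a bounded number of blocks of level $0$ contribute, and therefore
\begin{equation}\label{tree}
|u^\lambda|^2\le C_A\Big(\sum_j|u_j^\lambda|^2+\sum_J|W_J|\Big),
\end{equation}
where $J$ runs over the blocks of level less than $A$.

Fix such a block $J$, of level $i$, and a frequency $\xi_J\in J/N$. Since $a\ge N$, Lemma~\ref{mult} and \eqref{dens2} give
$$|u^\lambda_{J'}(t)|^2*\omega_a\le C\lambda\jp{t/L}^4\nu_{J'}.$$
Tile $[-L,L]\times\xR$ by parallelograms
$$\Omega=\big\{|t-t_1|\le an^{i+1},\ |x-x_1+q'(\xi_J)(t-t_1)|\le an\big\}.$$
For $j\in J$ we have $|q'(j/N)-q'(\xi_J)|\le2n^{-i}$. By \eqref{slow}, $\nu_j$ is comparable to $\nu_j(t_1,x_1)$ on $\Omega$, and is at most $CK^2\nu_j(t_1,x_1)$ on the dilate $K\Omega$, $K\ge1$.

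Move $(t_1,x_1)$ and $\xi_J$ to the origin, remove the affine part of $q$ at $\xi_J$, and take $n^i$ and $n^{2i}$ as units of length and time. Lemma~\ref{bilinear} then applies to the $u^\lambda_{J'}$, with $an^{-i}\ge n$ in place of $a$. It shows that the mean of $|W_J|^2$ on $\Omega$ is at most $C\lambda^2\nu_J(t_1,x_1)^2$. Consequently
\begin{equation}\label{tail}
\frac1L\int_{-L}^L\!\int\big(|W_J|-\lambda^3\nu_J\big)_+\le\frac1{\lambda^3L}\int_{-L}^L\!\int\frac{|W_J|^2}{\nu_J}\le\frac C\lambda\sum_{j\in J}\|f_j\|_{L^2}^2.
\end{equation}

To conclude, set
$$\Gamma=C'_A\sum_j\Big(\nu_j+\sum_{k\ge0}2^{-k}|u_j^{2^k}|^2*\omega_N\Big).$$
At each time, $\int\Gamma\,dx\le3C_A'$, and $\Gamma$ varies by a bounded factor on intervals of length $N$. Lemma~\ref{mult} gives $|u_j^\lambda|^2\le C|u_j^\lambda|^2*\omega_N$. If $C_A'$ is large enough, \eqref{tree} thus implies, for $\lambda=2^k$,
$$\big(|u|^2-\lambda^3\Gamma\big)_+\le2|u-u^\lambda|^2+2C_A\sum_J\big(|W_J|-\lambda^3\nu_J\big)_+.$$
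The coefficient of the first term on the right is independent of $A$. Inserting this in \eqref{variational}, and using \eqref{sumlambda} and \eqref{tail}, we obtain \eqref{window}.

\appendix
\section{Technical lemmas}

\subsection{Multipliers and pruning}

\begin{lemm}\label{mult}
Let $m$ be a $C^2$ function on $\xR$, with values in the operators between two finite-dimensional Hilbert spaces, such that $\|m^{(i)}\|\le Ka^i$ for $i\le2$. Then
$$|m(D)F|^2*\omega_a\le CK^2\,|F|^2*\omega_a.$$
If $F$ has spectrum in an interval of length $4/a$, then $|F|^2\le C|F|^2*\omega_a$. The constants are absolute.
\end{lemm}

\begin{proof}
We may take $a=1$. Multiplication by $m^*$ has norm at most $CK$ on the Sobolev space $H^2$. By duality, $m(D)$ has norm at most $CK$ on $L^2(\jp x^{-4}dx)$. For the second statement, write $F$ as its convolution with a modulated Schwartz function and use the Cauchy--Schwarz inequality.
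\end{proof}

\begin{lemm}\label{prune}
Let $q\in\cQ$, $0<\eta\le1$, $\lambda\ge1$ and $N/\eta\le a\le a'$, where $a,a'$ are powers of $2$. Let $f$ have spectrum in an interval $I\ni\xi_I$ of length at most $2/N$. There is $\tilde f$, with spectrum in the $\eta/N$-neighborhood of $I$, such that
\begin{gather*}
\|\tilde f\|_{L^2}\le\|f\|_{L^2},\qquad\|f-\tilde f\|_{L^2}^2\le\int_{\{E_a|f|^2>\lambda E_{a'}|f|^2\}}|f|^2,\\
\big(|e^{itq(D)}\tilde f|^2*\omega_a\big)(x)\le C\lambda\jp{t/(aN)}^4\,(|f|^2*P_{a'})\big(x+tq'(\xi_I)\big),
\end{gather*}
where $C$ is absolute.
\end{lemm}

\begin{proof}
Let $G=\{E_a|f|^2\le\lambda E_{a'}|f|^2\}$ and $\tilde f=\chi(D)(1_Gf)$. Here $0\le\chi\le1$ is equal to $1$ on $I$, is supported in the $\eta/N$-neighborhood of $I$, and satisfies $|\chi^{(i)}|\le Ca^i$. The first two bounds are clear.

The multiplier $\chi(\xi)e^{it(q(\xi)-q'(\xi_I)\xi)}$ satisfies the hypothesis of Lemma~\ref{mult} with $K=C\jp{t/(aN)}^2$. Moreover
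$$E_a(1_G|f|^2)\le\lambda E_{a'}|f|^2\le C\lambda\,|f|^2*P_{a'}.$$
By \eqref{slow}, this implies $(1_G|f|^2)*\omega_a\le C\lambda|f|^2*P_{a'}$, and the last bound follows.
\end{proof}

\subsection{A bilinear estimate}

\begin{lemm}\label{bilinear}
Let $q\in\cQ$ with $q'(0)=0$, let $0<\eta\le1$ and $a\ge n\ge1$, and put $L=an$. For $|j|\le10n$, let $u_j$ be a solution with spectrum in an interval $I_j\subset[j-4,j+4]/n$, such that
$$(|u_j(t)|^2*\omega_a)(x)\le d_j\jp{(t,x)/L}^6.$$
If $\mathcal P$ is a set of pairs $(j,j')$ with $\operatorname{dist}(I_j,I_{j'})\ge\eta/n$, then
$$\frac1{L^2}\int_{[-L,L]^2}\Big|\sum_{\mathcal P}u_j\overline{u_{j'}}\Big|^2\le C_\eta\sum_{\mathcal P}d_jd_{j'}.$$
\end{lemm}

\begin{proof}
Let $\zeta\in\mathcal S(\xR^2)$ be at least $1$ on $[-1,1]^2$, with Fourier support in the disc of radius $\eta/10$, and let $Z=\zeta(\cdot/L)$. The Fourier transform of $Zu_j\overline{u_{j'}}$ is supported within $\eta/L$ of the set
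$$\big\{(q(\xi+k)-q(\xi),k):\ \xi\in I_{j'},\ \xi+k\in I_j\big\}.$$
We have $|\partial_\xi(q(\xi+k)-q(\xi))|\ge|k|\ge\eta/n$, $|q'|\le C$ and $L\ge n^2$. So a point of this support determines $\xi$ and $k$ up to $O(1/n)$, and the supports have bounded overlap. It is thus enough to show that $\int|Zu_ju_{j'}|^2\le C_\eta L^2d_jd_{j'}$ for each pair in $\mathcal P$.

Let $\vartheta=(1+|j-j'|)/n$ and $l=a/\vartheta\le L$. Tile the plane by parallelograms
$$\Omega=\{|t-t_1|\le l,\ |x-x_1+q'(j/n)(t-t_1)|\le a\},$$
and let $\zeta_\Omega$ be the affine copy of $\zeta$ adapted to $\Omega$. Both $\zeta_\Omega u_j$ and $\zeta_\Omega u_{j'}$ have Fourier support in $\{|\tau-q(\xi)|\le C/l\}$, above two intervals at distance at least $\eta\vartheta/C$. Hence the ways of writing a given frequency as the sum of one point of each support form a set of measure at most $C/(\eta\vartheta l^2)\le C_\eta/|\Omega|$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
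$$\int_\Omega|u_ju_{j'}|^2\le\frac{C_\eta}{|\Omega|}\|\zeta_\Omega u_j\|_{L^2}^2\|\zeta_\Omega u_{j'}\|_{L^2}^2\le C_\eta|\Omega|\,d_jd_{j'}\jp{(t_1,x_1)/L}^{12}.$$
We sum over $\Omega$, using the decay of $Z$.
\end{proof}

\subsection{Functions with one-sided spectrum}

\begin{lemm}\label{hardy}
Let $\phi\in C_0^\infty(\xR)$ and $\eps>0$. There is $C$ such that, for every measurable $b:[0,1]\to[0,1]$ and every bounded $F$ whose Fourier transform is supported in $[0,\infty)$,
$$\int_0^1b\,|\phi(D)F|^2\le C\int_0^1b\,|F|^2+\eps\int_\xR|F(t)|^2\jp t^{-6}dt.$$
\end{lemm}

\begin{proof}
If not, there are sequences $b_k,F_k$ with $\int|F_k|^2\jp t^{-6}dt=1$ and
$$\int_0^1b_k|\phi(D)F_k|^2\ge k\int_0^1b_k|F_k|^2+\eps.$$
The functions $\phi(D)F_k$ are uniformly bounded on $[0,1]$. So $\int_0^1b_k$ is bounded from below, while $\int_0^1b_k|F_k|^2\to0$. It follows that $|F_k|\le o(1)$ on a subset of $[0,1]$ whose measure is bounded from below.

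The functions $G_k=(t+i)^{-3}F_k$ are bounded in the Hardy space $H^2$ of the upper half-plane. By Jensen's inequality, $\log|G_k(z)|$ is at most the Poisson integral of its boundary values, and this tends to $-\infty$ for each $z$. Hence $G_k\to0$ weakly. Then $\phi(D)F_k\to0$ pointwise and boundedly on $[0,1]$, which is a contradiction.
\end{proof}

\subsection{Broken geodesics}
Given a continuous $a:M\to[0,1]$ and numbers $\ell,m>0$, define on the unit tangent bundle
\begin{equation}\label{defB}
B(\rho)=\min_{\rho'\in SM}\Big\{\frac1\ell\int_0^\ell a(\pi\Phi_s\rho')\,ds+\ell^{-m}d(\rho,\rho')\Big\}.
\end{equation}
This function takes values in $[0,1]$ and is $\ell^{-m}$-Lipschitz. The minimum is attained at distance at most $\ell^m$ from $\rho$.

\begin{lemm}\label{broken}
Given $T,c,k$, there are $m\ge1$ and $c',\ell_0>0$ with the following property. Assume that $\int_0^Ta(\gamma(t))dt\ge c$ for all unit speed geodesics of all the metrics $e^{2\varphi}g$ with $\|\varphi\|_{C^k}\le c$. Then
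$$\int_0^{T+2}B(\Phi_t\rho)\,dt\ge c'\qquad\text{for all }\rho\in SM,\ 0<\ell\le\ell_0.$$
\end{lemm}

\begin{proof}
We shall glue minimizing segments into a geodesic of a nearby metric. Let $\gamma(t)=\pi\Phi_t\rho$, let $Q=5k+11$, and fix $0<s_0\le1$ less than a quarter of the injectivity radius. All constants are independent of $a$, $\rho$ and $\ell$.

\emph{Step 1: returns.} For $j\ge1$, let $s_j$ be the least $s\in[s_0,T+2]$ such that $d(\Phi_s\rho,\rho)\le\ell^{Q^j}$ or $s=T+2$. This sequence is nondecreasing, so $s_{j+1}\le s_j+s_0/2$ for some $j\le j_0=\lceil2(T+2)/s_0\rceil$. Put
$$m=Q^{j_0+1},\qquad\eta=\ell^{Q^j}\le\ell^{11},\qquad\text{so that}\quad\ell^m\le\eta^Q.$$
If $s_{j+1}=T+2$ (the open case), let $S=T+1$, and call $t,t'\in[0,S]$ \emph{far} when $|t-t'|\ge s_0$. Otherwise (the closed case), let $S=s_{j+1}$, and call them far when $s_0\le|t-t'|\le S-s_0$. In the closed case $d(\Phi_S\rho,\rho)\le\eta^Q$, which forces $S\ge3s_0$.

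In both cases, far times satisfy $|t-t'|<s_j$, and hence $d(\Phi_t\rho,\Phi_{t'}\rho)\ge\eta/C$. They also satisfy $d(-\Phi_t\rho,\Phi_{t'}\rho)\ge1/C$, as one sees by flowing both vectors to the time $(t+t')/2$.

\emph{Step 2: crossings.} Suppose that $t,t'$ are far and that $d(\gamma(t),\gamma(t'))\le\eta^4$. By Step 1, the tangent lines make an angle at least $\eta/C$. Taylor's formula then shows that no other such pair lies at a distance between $C'\eta^3$ and $\eta/C'$ from $(t,t')$. So these pairs are covered by $O(\eta^{-2})$ discs of radius $O(\eta^3)$. The times which belong to such a pair, which we call \emph{bad}, form a set of measure $O(\eta)$. This is less than $\ell^2$ for small $\ell$.

\emph{Step 3: gluing.} For $u\in[0,\ell]$, let $i$ range over the integers $i\ge0$ with $u+(i+1)\ell\le S$. By averaging, we can choose $u$ so that
$$\ell\sum_iB(\Phi_{u+i\ell}\rho)\le\int_0^{T+2}B(\Phi_t\rho)\,dt.$$
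Let $\gamma_i$ be the geodesic issued from a minimizer for $B(\Phi_{u+i\ell}\rho)$. Pick $t_i\in[u+i\ell,u+i\ell+\ell^2]$ which is not bad. In Fermi coordinates along $\gamma$, for $|t-t_i|\le s_0$, the curve $\gamma_i$ is the graph of a function of size $O(\eta^Q)$ in $C^{k+2}$.

Using cutoff functions, we form a smooth curve $\tilde\gamma$ which passes from $\gamma_{i-1}$ to $\gamma_i$ when $|t-t_i|\le\eta^5$, and follows these geodesics the rest of the time. In the closed case we also pass, near $\gamma(t_0)$, from the last geodesic to $\gamma_0$. This is possible since $d(\Phi_S\rho,\rho)\le\eta^Q$, and it makes $\tilde\gamma$ periodic. In the open case $\tilde\gamma$ has length at least $T$. The geodesic curvature $k_g$ of $\tilde\gamma$ vanishes outside the junctions, and its derivatives of order $l\le k$ are $O(\eta^{Q-5(l+2)})$.

Near $\gamma(t_i)$, write $\tilde\gamma$ as $\{x=X(t)\}$ and set
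$$\varphi=\alpha(t)\,(x-X(t))\,\chi(x/\eta^5),$$
where $\chi\in C_0^\infty(\xR)$ equals $1$ near $0$, and $\alpha$ is determined by the condition that the normal derivative of $\varphi$ on $\tilde\gamma$ be $k_g$. This function is supported in $B(\gamma(t_i),C\eta^5)$. Since no $t_i$ is bad, these discs are disjoint, and each of them meets $\tilde\gamma$ only near its own junction. We extend $\varphi$ by zero. Then $\|\varphi\|_{C^k}\le C\eta^{Q-5(k+2)}=C\eta\le c$.

Along $\tilde\gamma$ the function $\varphi$ vanishes and its normal derivative is $k_g$. So $\tilde\gamma$, parametrized by arclength, is a unit speed geodesic of $e^{2\varphi}g$. Apart from a portion of length $O(\ell)$, it is contained in the segments $\gamma_i([0,\ell])$, and during the time $T$ it runs through each of them a bounded number of times. Therefore
$$c\le\int_0^Ta(\tilde\gamma(t))\,dt\le C\ell\sum_iB(\Phi_{u+i\ell}\rho)+C\ell\le C\int_0^{T+2}B(\Phi_t\rho)\,dt+C\ell,$$
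which proves the lemma.
\end{proof}

\end{document}
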